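\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cT}{{\mathcal T}}
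\newcommand{\cW}{{\mathcal W}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Curves in products of many projective spaces]
{Cohomology and regularity of curves in products of any number of
projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $C$ be a nondegenerate integral curve in a product of any number of
projective spaces. We prove that, in an explicit range of twists, the
cohomology of its ideal sheaf is a direct sum of local contributions from the
fibres of the projections which forget one factor. This gives a
Gruson--Lazarsfeld--Peskine type theorem. For three or more factors of
dimension at least two it halves the known bound on multigraded regularity,
and it is optimal for balanced multidegrees. We also give applications to
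curves in toric varieties and to sumsets.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro}

A theorem of Gruson, Lazarsfeld and Peskine \cite{GLP} says that the ideal
sheaf of a nondegenerate integral curve of degree $d$ in $\PP^r$ is
$(d-r+2)$-regular. The bound is attained by curves with a long secant line.
Maclagan and Smith \cite{MS} extended Castelnuovo--Mumford regularity to toric
varieties, and this raises the problem of finding the corresponding theorem for
a nondegenerate integral curve
\[ C\subset \PP^{r_1}\times\cdots\times\PP^{r_n},\qquad n\ge 2, \]
of multidegree $(d_1,\dots,d_n)$. To describe what is known, put
\[ e_i=d_i-r_i+1,\qquad a=\max_{i\ne j}\,(e_i+e_j), \]
and assume in this introduction that all $r_i\ge 2$.

For two factors, Lozovanu \cite{Lo} used generic projections to obtain the
bound $(e_2,e_1)$ for smooth complex curves which are birational to their
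images in both factors. For any number of factors and for arbitrary integral
curves, Cobb \cite{Co} adapted the method of \cite{GLP} and proved that $\cI_C$
is $(a,\dots,a)$-regular. As far as we know, this is the best bound in the
literature for $n\ge 3$. Cobb also gave a curve in $\PP^2\times\PP^2$ for which
his bound is $(4,4)$ and the true value is $(2,2)$, and he asked for a version
of his results on more general toric varieties.

Our first goal is to compute the cohomology of $\cI_C$, and not only to bound
it. Let $p_i$ be the projection which forgets the $i$-th factor and let
$\delta_i$ be the degree of $C\to p_i(C)$. We prove that
\begin{equation}\label{formula}
H^1(\cI_C(m))\;\cong\;\bigoplus_{i=1}^n H^0\big(R^1p_{i*}\cI_C(m)\big)
\end{equation}
whenever $m_i\ge\delta_i$ for all $i$ and $m_i+m_j\ge a-1$ for all $i\neq j$
(Theorem \ref{cohomology}). The sheaves on the right have finite length. They
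are supported at the points where a fibre of $C\to p_i(C)$, a finite subscheme
of $\PP^{r_i}$, fails to impose independent conditions on forms of degree
$m_i$. As a consequence, in the range $m_i>\delta_i$, $m_i+m_j\ge a$, the curve
is $m$-regular \emph{if and only if}, for every $i$, all these fibres are
$m_i$-regular (Theorem \ref{criterion}).

Our second goal is a sharp bound in terms of the multidegree. We show that
$\cI_C$ is $m$-regular as soon as
\[ m_i\ge \max\big(2,\ \min_{j\ne i}e_j\big)\quad\text{for all } i,
\qquad m_i+m_j\ge a\quad\text{for all } i\ne j \]
(Theorem \ref{main}). For $n\ge3$ and $a\ge 3$ this replaces $(a,\dots,a)$ by
$(\lceil a/2\rceil,\dots,\lceil a/2\rceil)$. If $e_1=\dots=e_n=e\ge2$, the
answer is complete: the vectors $m$ such that every curve of the given
multidegree is $m$-regular are exactly those in $(e,\dots,e)+\NN^n$ (Theorem
\ref{optimal}). For unbalanced multidegrees we do not determine the whole
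optimal region. However, for curves with birational projections we prove a
second bound which, if all $e_i\ge2$, is optimal in all coordinates but at most
one (Theorem \ref{unbalanced}). There is no assumption on the singularities of
$C$ or on the characteristic.

Following \cite{GLP} and \cite{Co}, we use Beilinson's resolution of the
diagonal \cite{Be} to present a line bundle on $C$ by a matrix of linear forms,
and we form the Eagon--Northcott complex of this matrix. In those papers the
complex is twisted until the relevant cohomology of every term vanishes. The
new point here is to work with twists about half as large, for which many terms
do have cohomology. The terms which are negative along two or more factors are
too far to the left to contribute. Those which are negative along the $i$-th
factor form a quotient complex, whose direct image under $p_i$ is supported on
a curve and can be studied fibre by fibre.

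The paper is organized as follows. Section 2 collects the facts we need on
regularity, finite schemes and contraction complexes. In Section 3 we construct
the linear presentation and prove (\ref{formula}). Section 4 contains the
regularity theorems and the examples which show their optimality. In Section 5
we treat curves in smooth projective toric varieties, give an application to
sumsets, and state the problems which remain open.

\vskip 4mm \noindent {\bf Notation.} We work over an algebraically closed field
$K$ of any characteristic. We put
$P=\PP^{r_1}\times\cdots\times\PP^{r_n}$, with $n\ge2$ and $r_i\ge1$, and
$V_i=H^0(\PP^{r_i},\cO(1))$. We denote by $\eps_1,\dots,\eps_n$ the standard
basis of $\ZZ^n=\operatorname{Pic}(P)$, and $|u|=u_1+\dots+u_n$ for
$u\in\NN^n$. A {\bf curve} is an integral projective scheme of dimension one. A
curve in $P$ is {\bf nondegenerate} if its image in each factor spans that
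factor. Hypercohomology is denoted by $\HH$.

\section{Preliminaries}

We begin with the notion of regularity which is used throughout the paper.

\begin{definition}\label{defreg}
Let $X$ be a projective variety and let $B_1,\dots,B_n$ be globally generated
line bundles on $X$. For a coherent sheaf $\cF$ and $m\in\ZZ^n$ write
$\cF(m)=\cF\otimes B_1^{m_1}\otimes\cdots\otimes B_n^{m_n}$. We say that $\cF$
is {\bf $m$-regular} if
\[ H^{|u|}(X,\cF(m-u))=0\quad\text{for all } u\in\NN^n,\ u\neq 0. \]
On $P$ we always take $B_i=\cO_P(\eps_i)$.
\end{definition}

\begin{remark}\label{facts}
(1) If $\cF$ is $m$-regular, then $\cF(m)$ is globally generated and $\cF$ is
$m'$-regular for all $m'\in m+\NN^n$ (\cite{MS} and \cite{HSS}; Theorem 2.1).
By the K\"unneth formula, $\cO_P$ is $m$-regular for all $m\in\NN^n$.

(2) Let $Z\subset\PP^r$ be a finite scheme of length $\ell$. We use the
following standard facts. For $t\ge1$, the sheaf $\cI_Z$ is $t$-regular if and
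only if $H^1(\cI_Z(t-1))=0$, and this holds if $t\ge\ell$. If $\ell\ge 2$, then
$\cI_Z$ fails to be $(\ell-1)$-regular if and only if $Z$ lies on a line.

(3) If $\cF\to\cF'$ is a generically surjective map of coherent sheaves on a
curve, then $H^1(\cF)\to H^1(\cF')$ is surjective.
\end{remark}

\begin{notation}\label{curve}
Let $C\subset P$ be a nondegenerate curve. We put
\[ L_i=\cO_C(\eps_i),\quad d_i=\deg L_i,\quad e_i=d_i-r_i+1, \]
\[ a=\max_{i\ne j}\,(e_i+e_j),\qquad c_i=\min_{j\ne i}e_j . \]
Thus $V_i\subset H^0(C,L_i)$ and $e_i\ge 1$. Let
\[ p_i:P\longrightarrow P_i'=\prod_{j\ne i}\PP^{r_j} \]
be the projection. Its restriction to $C$ is finite, and $\delta_i$ denotes the
degree of $C\to p_i(C)$. For a closed point $y\in P_i'$ we regard the scheme
\[ Z_{i,y}=C\cap p_i^{-1}(y) \]
as a finite subscheme of $\PP^{r_i}$, and we denote its length by $\ell_i(y)$.
So $\ell_i(y)=0$ outside $p_i(C)$, and $\ell_i(y)=\delta_i$ for all but
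finitely many $y\in p_i(C)$.
\end{notation}

\begin{lemma}\label{fibres}
(1) Every scheme-theoretic fibre of $C\to\PP^{r_j}$ has length at most $e_j$.
Hence $\ell_i(y)\le c_i$ for all $y$, and $\delta_i\le c_i$.

(2) If all $r_j\ge2$, then $c_i\ge 2\delta_i-1$. In particular,
$\delta_i+1\le\max(2,c_i)$.

(3) Let $m\in\NN^n$. Then $R^qp_{i*}\cI_C(m)=0$ for $q\ge2$, and the fibre of
$R^1p_{i*}\cI_C(m)$ at $y$ is isomorphic to
$H^1(\PP^{r_i},\cI_{Z_{i,y}}(m_i))$.
\end{lemma}

\begin{proof}
(1) The forms in $V_j$ which vanish at a given point of $\PP^{r_j}$ form a
space of dimension $r_j$. So there is a nonzero one which also vanishes at
$r_j-1$ chosen points of $C$ outside the fibre. Its zero scheme on $C$ has
length $d_j$ and contains the fibre. The last assertions follow because
$Z_{i,y}$ lies in a fibre of $C\to\PP^{r_j}$ for each $j\ne i$.

(2) For $j\ne i$ the image of $C$ in $\PP^{r_j}$ has degree at least $r_j$, and
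$C$ has degree at least $\delta_i$ over it. So $d_j\ge\delta_ir_j$ and
$e_j\ge(\delta_i-1)r_j+1\ge2\delta_i-1$.

(3) The sheaves $\cO_P(m)$ and $\cO_C(m)$ have no higher direct images under
$p_i$. This gives the vanishing, and it shows that $R^1p_{i*}\cI_C(m)$ is the
cokernel of $p_{i*}\cO_P(m)\to p_{i*}\cO_C(m)$. Since $C\to P_i'$ is finite,
the fibre of this map at $y$ is the restriction map
$\Sym^{m_i}V_i\to H^0(\cO_{Z_{i,y}}(m_i))$.
\end{proof}

We will need all the strands of the complex which contains the Eagon--Northcott
complex (see \cite{E}; Appendix A2.6).

\begin{definition}\label{contraction}
Let $\varphi:F\to G$ be a map of vector bundles, with $G$ of rank $a$, and put
$D_k=(\Sym^kG)^*$. Contraction with $\varphi\in H^0(F^*\otimes G)$ gives
differentials
\[ \textstyle\bigwedge^sF\otimes D_k\longrightarrow
\bigwedge^{s-1}F\otimes D_{k-1}. \]
We denote the resulting complex by $\cC(\varphi)$, where
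$\bigwedge^sF\otimes D_k$ is in cohomological degree $-k$. It is the direct sum
of the complexes $\cC_\beta(\varphi)$, $\beta\in\ZZ$, given by
\[ \textstyle\cC_\beta(\varphi)^{-k}=\bigwedge^{a+k-\beta}F\otimes D_k,
\qquad k\ge0. \]
\end{definition}

The complex $\cC_0(\varphi)$, augmented by
$\bigwedge^a\varphi:\bigwedge^aF\to\det G$, is the {\bf Eagon--Northcott
complex}. It is exact where $\varphi$ is surjective.

\begin{lemma}\label{local}
Let $y$ be a point at which the fibre of $\coker\varphi$ has dimension $\ell$,
and let $\beta\ge1$. Then the stalk at $y$ of the cohomology sheaf
$\cH^{-k}(\cC_\beta(\varphi))$ is zero for $k<\beta-\ell$. If $\ell=0$, it is
zero for all $k$.
\end{lemma}

\begin{proof}
Near $y$ we can write $\varphi=\mathrm{id}_{\cO^{a-\ell}}\oplus\psi$, where
$\psi:F''\to G''$ and $G''$ has rank $\ell$. The construction $\cC$ turns
direct sums into tensor products. For the identity of $\cO$, the differential
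$\bigwedge^1\otimes D_k\to\bigwedge^0\otimes D_{k-1}$ is an isomorphism for
every $k\ge1$. So $\cC(\mathrm{id}_\cO)$ is the direct sum of
$\bigwedge^1\otimes D_0$ and a contractible complex. Therefore
$\cC_\beta(\varphi)$ is homotopy equivalent near $y$ to a complex whose term in
degree $-k$ is
\[ \textstyle\bigwedge^{k+\ell-\beta}F''\otimes(\Sym^kG'')^*. \]
This is zero if $k<\beta-\ell$. If $\ell=0$, it is also zero for every $k>0$,
because $G''=0$.
\end{proof}

\section{Linear presentations and the cohomology of the ideal sheaf}

In this section $C\subset P$ is a nondegenerate curve and we use Notation
\ref{curve}. Let $M_i$ be the vector bundle of rank $r_i$ on $C$ defined by
\[ 0\longrightarrow M_i\longrightarrow V_i\otimes\cO_C\longrightarrow L_i
\longrightarrow0, \]
and let $M=\bigoplus_iM_i$.

The first three statements follow the construction of \cite{GLP}, which was
carried over to products of projective spaces in \cite{Co}. We give the proofs
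because we work on $C$ itself rather than on its normalization, and because we
need the presentation for all partial products at once.

\begin{lemma}\label{wedge}
For $1\le s\le r_i$ there is a generically surjective map to $\bigwedge^sM_i$
from a direct sum of line bundles of degree $-(e_i+s-1)$.
\end{lemma}

\begin{proof}
We drop the index $i$. Choose smooth points $x_1,\dots,x_r$ of $C$ which impose
independent conditions on $V$. For $T\subset\{1,\dots,r\}$ with $|T|=s$, let
$\Delta_T=\sum_{k\notin T}x_k$, and let $V_T\subset V$ be the space of sections
vanishing on $\Delta_T$. It has dimension $s+1$. Contraction with
$V_T\otimes\cO_C\to L(-\Delta_T)$ gives a map
\[ \textstyle\bigwedge^{s+1}V_T\otimes L^{-1}(\Delta_T)\longrightarrow
\bigwedge^sV\otimes\cO_C . \]
Its source is a line bundle of degree $-d+r-s=-(e+s-1)$. Its image lies in the
kernel of the contraction
$\bigwedge^sV\otimes\cO_C\to\bigwedge^{s-1}V\otimes L$, which is
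$\bigwedge^sM$.

For a general point $x_0\in C$ there is a basis $v_0,\dots,v_r$ of $V$ such
that $v_k(x_l)\ne0$ exactly when $k=l$. The fibre of $M$ at $x_0$ is spanned by
$v_1,\dots,v_r$, and $V_T$ is spanned by $v_0$ and the $v_k$ with $k\in T$. So
at $x_0$ the image of the above map is spanned by $\bigwedge_{k\in T}v_k$. As
$T$ varies, these vectors span the fibre of $\bigwedge^sM$.
\end{proof}

\begin{lemma}\label{bundleA}
There is a line bundle $A$ on $C$ with $h^0(A)=a$ and
\[ \textstyle H^1(C,\bigwedge^sM\otimes A)=0\quad\text{for } s=0,1,2. \]
\end{lemma}

\begin{proof}
The bundles $\bigwedge^sM$, $s\le2$, are direct sums of bundles $\cO_C$, $M_i$,
$\bigwedge^2M_i$ and $M_i\otimes M_j$ with $i\ne j$. By Lemma \ref{wedge} these
are generically quotients of sums of line bundles of degrees $0$, $-e_i$,
$-(e_i+1)$ and $-(e_i+e_j)$, respectively. All these degrees are at least $-a$.
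Let $N_1,\dots,N_t$ be the line bundles which occur, with $N_1=\cO_C$. By
Remark \ref{facts} (3), it is enough to find $A$ with $\chi(A)=a$ and
$H^1(A\otimes N_k)=0$ for all $k$.

Start with a line bundle $A$ of large degree, so that $\chi(A)\ge a$ and all
these groups vanish. If $\chi(A)>a$, then $\chi(A\otimes N_k)>0$, so each
$A\otimes N_k$ has a nonzero section. Let $x$ be a smooth point at which none
of these sections vanishes. Then $H^1(A(-x)\otimes N_k)=0$ for all $k$. We
replace $A$ by $A(-x)$ and continue until $\chi(A)=a$.
\end{proof}

Fix such a line bundle $A$ and put $U_i=H^0(M_i\otimes A)$. The inclusion
$U_i\subset V_i\otimes H^0(A)$ defines a matrix of linear forms
\[ \varphi_i:U_i\otimes\cO(-\eps_i)\longrightarrow H^0(A)\otimes\cO \]
on $\PP^{r_i}$, and hence on every product which has $\PP^{r_i}$ as a factor.

\begin{proposition}\label{presentation}
Let $T\subset\{1,\dots,n\}$ be nonempty and let
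$f:C\to P_T=\prod_{i\in T}\PP^{r_i}$ be the projection. Then the following
sequence on $P_T$ is exact:
\[ \bigoplus_{i\in T}U_i\otimes\cO(-\eps_i)
\xrightarrow{\ (\varphi_i)\ }H^0(A)\otimes\cO\longrightarrow f_*A
\longrightarrow0 . \]
\end{proposition}

\begin{proof}
The graph of $f$ in $C\times P_T$ is the zero scheme of the natural map
\[ \cN=\bigoplus_{i\in T}M_i\boxtimes\cO(-\eps_i)\longrightarrow
\cO_{C\times P_T}. \]
The Koszul complex $\bigwedge^\bullet\cN$ is the pull-back of the product of
Beilinson's resolutions. It resolves the structure sheaf of the graph, because
everything is flat over $C$, and over each point of $C$ it is the Koszul
resolution of a point of $P_T$. Tensoring with $A$ and pushing forward to $P_T$
we get a spectral sequence
\[ E_1^{-s,q}=\bigoplus_{b\in\NN^T,\ |b|=s}
H^q\Big(C,A\otimes\bigotimes_{i\in T}{\textstyle\bigwedge^{b_i}}M_i\Big)
\otimes\cO(-b),\qquad q=0,1. \]
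Since $f$ is finite, it converges to $f_*A$ in total degree $0$ and to zero in
the other degrees. By Lemma \ref{bundleA}, $E_1^{-1,1}=E_1^{-2,1}=0$. Hence
$f_*A=E_\infty^{0,0}=E_2^{0,0}$, which is the cokernel of $(\varphi_i)$.
\end{proof}

Let $\varphi=(\varphi_1,\dots,\varphi_n)$ on $P$. Its cokernel is the
invertible $\cO_C$-module $A$. So the ideal of its maximal minors, which is the
zeroth Fitting ideal of $A$, is exactly $\cI_C$. Put $\cE=\cC_0(\varphi)$. We
have
\begin{equation}\label{terms}
\cE^{-k}=\bigoplus_{b\in\NN^n,\ |b|=a+k}\cE_b,\qquad
\cE_b=\Big(\bigotimes_i{\textstyle\bigwedge^{b_i}}U_i\Big)\otimes
\big(\Sym^kH^0(A)\big)^*\otimes\cO_P(-b),
\end{equation}
and the differential maps $\cE_b$ to $\bigoplus_i\cE_{b-\eps_i}$. There is a
map $\cE\to\cI_C$ which is surjective in degree zero and is a quasi-isomorphism
outside $C$.

Now fix $m\in\NN^n$. For each $i$, the terms $\cE_b$ with $b_i\le m_i$ form a
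subcomplex of $\cE$. We denote by $\cQ_i$ the quotient complex, whose terms are
the $\cE_b$ with $b_i>m_i$. The next result is the key step.

\begin{proposition}\label{support}
Let $y\in P_i'$ and $t\in\ZZ$. The stalk of $R^tp_{i*}\cQ_i(m)$ at $y$ is zero
if $y\notin p_i(C)$, and also if $t\ge\ell_i(y)-m_i$.
\end{proposition}

\begin{proof}
Let $\varphi'=(\varphi_j)_{j\ne i}$, a map of vector bundles on $P_i'$. Filter
$\cQ_i$ by the value $\beta$ of $b_i$. Up to the sign of the differential, the
graded pieces are the complexes
\[ \big({\textstyle\bigwedge^\beta}U_i\otimes\cO_{\PP^{r_i}}(-\beta)\big)
\boxtimes\cC_\beta(\varphi'),\qquad\beta>m_i. \]
Let $m'=(m_j)_{j\ne i}$. After twisting by $m$, the derived direct image of
such a piece is
\begin{equation}\label{piece}
{\textstyle\bigwedge^\beta}U_i\otimes H^{r_i}\big(\PP^{r_i},\cO(m_i-\beta)\big)
\otimes\cC_\beta(\varphi')(m')[-r_i],
\end{equation}
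and this is zero unless $\beta\ge m_i+r_i+1$.

By Proposition \ref{presentation}, $\coker\varphi'=p_{i*}A$. Since $A$ is
invertible on $C$, the fibre of this sheaf at $y$ has dimension $\ell_i(y)$.
Now apply Lemma \ref{local}. If $y\notin p_i(C)$, the complex (\ref{piece}) is
exact at $y$. In general, it can have cohomology at $y$ only in degrees $r_i-k$
with $k\ge\beta-\ell_i(y)$, and then
\[ r_i-k\le r_i-\beta+\ell_i(y)\le\ell_i(y)-m_i-1 . \]
The filtration is finite, so the result follows.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{cohomology}
Let $C\subset P$ be a nondegenerate curve and let $q\in\{1,2\}$. Let
$m\in\NN^n$ satisfy
\[ m_i\ge\delta_i+1-q\quad\text{for all } i,\qquad
m_i+m_j\ge a-q\quad\text{for all } i\ne j. \]
Then the natural map
\[ H^q(P,\cI_C(m))\longrightarrow
\bigoplus_{i=1}^nH^0\big(P_i',R^qp_{i*}\cI_C(m)\big) \]
is an isomorphism. For $q=1$ the sheaves on the right have finite length. For
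$q=2$ both sides are zero.
\end{theorem}

\begin{proof}
\emph{Step 1. The map $\alpha:\cE\to\bigoplus_i\cQ_i$ induces an isomorphism}
\[ \HH^q(\cE(m))\cong\bigoplus_i\HH^q(\cQ_i(m)). \]
For $b\in\NN^n$ put $S(b)=\{i: b_i>m_i\}$. On the summand $\cE_b$, the map
$\alpha$ is the diagonal map $\cE_b\to\bigoplus_{i\in S(b)}\cE_b$. So the terms
of $\ker\alpha$ are sums of sheaves $\cE_b$ with $S(b)=\emptyset$, and the
terms of $\coker\alpha$ are sums of sheaves $\cE_b$ with $|S(b)|\ge2$.

By the K\"unneth formula, $\cO_P(m-b)$ can have cohomology only in degree
$\sum_{i\in S(b)}r_i$, and only if $b_i\ge m_i+r_i+1$ for all $i\in S(b)$. By
(\ref{terms}), the sheaf $\cE_b$ is in degree $a-|b|\le 0$. It follows first
that
\[ \HH^t((\ker\alpha)(m))=0\quad\text{for } t\ge1. \]
Next, a term with $|S(b)|\ge2$ can contribute to hypercohomology only in the
total degree
\[ a-|b|+\sum_{i\in S(b)}r_i\ \le\ a-\sum_{i\in S(b)}(m_i+1)\ \le\
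a-(a-q)-2\ =\ q-2. \]
Hence $\HH^t((\coker\alpha)(m))=0$ for $t\ge q-1$. Factoring $\alpha$ through
its image, we obtain the claim from these two vanishings.

\emph{Step 2. The natural map
$\HH^q(\cQ_i(m))\to H^0(R^qp_{i*}\cQ_i(m))$ is an isomorphism.}
By Proposition \ref{support}, all the sheaves $R^tp_{i*}\cQ_i(m)$ are supported
on the curve $p_i(C)$. So the Leray spectral sequence reduces to an exact
sequence
\[ 0\to H^1\big(R^{q-1}p_{i*}\cQ_i(m)\big)\to\HH^q(\cQ_i(m))\to
H^0\big(R^qp_{i*}\cQ_i(m)\big)\to0 . \]
For all but finitely many $y\in p_i(C)$ we have
$\ell_i(y)-m_i=\delta_i-m_i\le q-1$. By Proposition \ref{support} again,
$R^tp_{i*}\cQ_i(m)$ has finite support for $t\ge q-1$. So the group on the left
is zero.

\emph{Step 3. The natural maps}
\[ R^qp_{i*}\cQ_i(m)\longleftarrow R^qp_{i*}\cE(m)\longrightarrow
R^qp_{i*}\cI_C(m) \]
\emph{are isomorphisms, and $\HH^q(\cE(m))\to H^q(\cI_C(m))$ is surjective.}
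The kernel of $\cE(m)\to\cQ_i(m)$ lies in degrees $\le0$, and its terms have no
higher direct images under $p_i$. This gives the first isomorphism. The
cohomology sheaves of the cone of $\cE(m)\to\cI_C(m)$ lie in degrees $\le-1$
and are supported on $C$. As $p_i$ is finite on $C$, the derived direct image
of the cone lies in degrees $\le-1$, which gives the second isomorphism. As
$\dim C=1$, the hypercohomology of the cone lies in degrees $\le0$, which gives
the surjectivity.

By the three steps, the composition
\[ \HH^q(\cE(m))\longrightarrow H^q(\cI_C(m))\longrightarrow
\bigoplus_iH^0\big(R^qp_{i*}\cI_C(m)\big) \]
is an isomorphism and the first map is surjective. So both maps are
isomorphisms. The sheaves on the right have finite support by Steps 2 and 3,
and they vanish for $q=2$ by Lemma \ref{fibres} (3).
\end{proof}

\section{Regularity of curves in multiprojective spaces}

The first consequence of Theorem \ref{cohomology} is a characterization of
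regularity in terms of finite subschemes of a single projective space.

\begin{theorem}\label{criterion}
Let $C\subset P$ be a nondegenerate curve and let $m\in\NN^n$ satisfy
\[ m_i>\delta_i\quad\text{for all } i,\qquad
m_i+m_j\ge a\quad\text{for all } i\ne j. \]
The following conditions are equivalent:
\begin{itemize}
\item[(i)] $\cI_C$ is $m$-regular.
\item[(ii)] For every $i$ and every $y\in P_i'$, the ideal sheaf of
$Z_{i,y}\subset\PP^{r_i}$ is $m_i$-regular.
\end{itemize}
\end{theorem}

\begin{proof}
Let $u\in\NN^n$ and $q=|u|\ge 1$. If $q\ge3$, then
$H^q(\cI_C(m-u))=H^q(\cO_P(m-u))=0$ by Remark \ref{facts} (1). If $q\le2$, then
$m-u$ satisfies the hypotheses of Theorem \ref{cohomology}. For $q=2$ we get
$H^2(\cI_C(m-u))=0$. So (i) is equivalent to the vanishing of
$H^1(\cI_C(m-\eps_l))$ for all $l$.

By Theorem \ref{cohomology}, Lemma \ref{fibres} (3) and Nakayama's lemma, these
groups all vanish if and only if
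\[ H^1(\cI_{Z_{i,y}}(m_i-1))=H^1(\cI_{Z_{i,y}}(m_i))=0 \]
for all $i$ and $y$. By Remark \ref{facts}, this is (ii).
\end{proof}

We now come to the bound in terms of the multidegree.

\begin{theorem}\label{main}
Let $C\subset\PP^{r_1}\times\cdots\times\PP^{r_n}$, $n\ge2$, be a nondegenerate
curve. Let $m\in\NN^n$ satisfy $m_i+m_j\ge a$ for all $i\ne j$, and assume one
of the following:
\begin{itemize}
\item[(i)] $m_i\ge1+\min_{j\ne i}e_j$ for all $i$;
\item[(ii)] $r_i\ge2$ and $m_i\ge\max(2,\min_{j\ne i}e_j)$ for all $i$.
\end{itemize}
Then $\cI_C$ is $m$-regular.
\end{theorem}

\begin{proof}
In both cases Lemma \ref{fibres} gives $m_i>\delta_i$ and $m_i\ge\ell_i(y)$ for
all $y$. Apply Remark \ref{facts} (2) and Theorem \ref{criterion}.
\end{proof}

\begin{corollary}\label{coro1}
Assume that all $r_i\ge2$. Then $\cI_C$ is $m$-regular for
\[ m_i=\max\big(2,\ \max_{j\ne i}\,(d_j-r_j+1)\big),\qquad 1\le i\le n. \]
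If $n\ge3$, it is also $(t,\dots,t)$-regular for $t=\max(2,\lceil a/2\rceil)$.
\end{corollary}

\begin{proof}
Order the factors so that $e_1\ge e_2\ge\dots\ge e_n$. Then $a=e_1+e_2$. The
first vector has $m_1\ge e_2$ and $m_i\ge e_1$ for $i\ge2$. If $n\ge3$, then
$c_i\le e_2\le t$ for all $i$. So Theorem \ref{main} (ii) applies to both
vectors.
\end{proof}

For the curve of bidegree $(3,3)$ in $\PP^2\times\PP^2$ in the introduction of
\cite{Co}, Corollary \ref{coro1} gives $(2,2)$. This is the value found there
by computer. The next example gives a lower bound in every multidegree.

\begin{example}\label{sharp}
Let $r_1,\dots,r_n\ge2$ and $e_1,\dots,e_n\ge1$ be arbitrary. Put
$d_j=e_j+r_j-1$ and $e=\min_je_j$, and fix an index $i$. Choose distinct
$\lambda_1,\dots,\lambda_e\in K$, and put $g=\prod_k(t-\lambda_k)$ and
$N_j=d_j-e\ge r_j-1$. Consider the following spaces of polynomials:
\begin{align*}
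W_j&=\langle\,1,\ gt^{N_j},\ gt^{N_j-1},\dots,\ gt^{N_j-r_j+1}\,\rangle
\qquad(j\ne i),\\
W_i&=\langle\,1,\ t,\ gt^{N_i},\ gt^{N_i-1},\dots,\ gt^{N_i-r_i+2}\,\rangle .
\end{align*}
For every $j$, the space $W_j\subset H^0(\PP^1,\cO(d_j))$ has dimension $r_j+1$
and no base points, and it contains two elements with quotient $t$. So the
image $C$ of the resulting map $\PP^1\to P$ is a nondegenerate curve of
multidegree $(d_1,\dots,d_n)$, and it is birational to its image in each
factor.

The points $\lambda_1,\dots,\lambda_e$ have the same image in $\PP^{r_j}$ for
$j\ne i$. In $\PP^{r_i}$ their images $(1:\lambda_k:0:\dots:0)$ are distinct
and collinear. So a line $\Lambda$ in a fibre of $p_i$ meets $C$ in at least
$e$ points. If $\cI_C$ is $m$-regular, then $\cI_C(m)$ is globally generated,
and it has a section which does not vanish identically on $\Lambda$. Its
restriction to $\Lambda$ has degree $m_i$. Therefore $m_i\ge e$.
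\end{example}

\begin{theorem}\label{optimal}
Let $n\ge2$, $e\ge2$ and $r_1,\dots,r_n\ge2$, and put $d_i=e+r_i-1$. For
$m\in\ZZ^n$ the following conditions are equivalent:
\begin{itemize}
\item[(i)] $\cI_C$ is $m$-regular for every nondegenerate curve $C\subset P$ of
multidegree $(d_1,\dots,d_n)$.
\item[(ii)] $m_i\ge e$ for all $i$.
\end{itemize}
\end{theorem}

\begin{proof}
$(i)\Rightarrow(ii)$ follows from Example \ref{sharp}. Since $a=2e$,
$(ii)\Rightarrow(i)$ follows from Theorem \ref{main}.
\end{proof}

As in \cite{GLP}, secant lines are responsible for the extremal behaviour.

\begin{corollary}\label{coro2}
Assume that $r_i\ge2$ and $e_i=e\ge4$ for all $i$. The following conditions are
equivalent:
\begin{itemize}
\item[(i)] $\cI_C$ is not $(e-1,e+1,\dots,e+1)$-regular.
\item[(ii)] Some line in a fibre of $p_1$ meets $C$ in a scheme of length $e$.
\end{itemize}
\end{corollary}

\begin{proof}
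By Lemma \ref{fibres}, $\delta_i\le\lfloor(e+1)/2\rfloor\le e-2$, and all the
schemes $Z_{i,y}$ have length at most $e$. By Theorem \ref{criterion}, (i)
holds if and only if some $Z_{1,y}$ is not $(e-1)$-regular. By Remark
\ref{facts} (2), this means that it has length $e$ and lies on a line.
\end{proof}

When some of the $e_i$ are much smaller than others, the conditions
$m_i+m_j\ge a$ are wasteful. We end this section by showing that most of them
can be dropped if one projection is birational.

\begin{theorem}\label{unbalanced}
Let $C\subset P$ be a nondegenerate curve, with all $r_i\ge2$. Assume that $C$
is birational to its image $C_1\subset\PP^{r_1}$. Then $\cI_C$ is $m$-regular
whenever
\[ m_1\ge\max(2,e_1,\dots,e_n)\qquad\text{and}\qquad
m_i\ge\max(2,e_1)\quad\text{for } i\ge2. \]
\end{theorem}

\begin{proof}
For $i\ge2$ let $C_{1i}$ be the image of $C$ in $\PP^{r_1}\times\PP^{r_i}$. It
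is birational to $C$, so it has bidegree $(d_1,d_i)$. By Theorem \ref{main},
its ideal sheaf is $(m_1,m_i)$-regular. Let $u\in\NN^n$, $q=|u|\ge1$ and
$h=m-u$. We must show that $H^q(\cI_C(h))=0$. For $q\ge3$ this follows from
Remark \ref{facts} (1). For $q\le2$ we have $h\in\NN^n$.

Let $q=2$. The regularity of $C_{12}$ gives $H^1(\cO_{C_{12}}(h_1,h_2))=0$. A
nonzero section of $\bigotimes_{i\ge3}L_i^{h_i}$ gives a generically surjective
map from $\cO_{C_{12}}(h_1,h_2)$ to the direct image of $\cO_C(h)$. Hence
$H^2(\cI_C(h))=H^1(\cO_C(h))=0$.

Let $q=1$ and put $S_i=\Sym^{h_i}V_i$. We have to prove that
$S_1\otimes\dots\otimes S_n\to H^0(\cO_C(h))$ is surjective. Let
$\pi:C\to C_1$ be the projection. For $i\ge2$ let $\cK_i$ and $\cT_i$ be the
kernel and the image of $S_i\otimes\cO_{C_1}\to\pi_*L_i^{h_i}$. We have
$H^0(\cT_i(h_1))\subset H^0(\cO_{C_{1i}}(h_1,h_i))$, so the regularity of
$C_{1i}$ shows that
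\begin{equation}\label{pair}
S_1\otimes S_i\longrightarrow H^0(\cT_i(h_1))\quad\text{is surjective.}
\end{equation}
By \cite{GLP}, the ideal sheaf of $C_1$ is $(e_1+1)$-regular. As
$h_1\ge e_1-1$, we get $H^1(\cO_{C_1}(h_1))=0$. Together with (\ref{pair}),
this gives $H^1(\cK_i(h_1))=0$.

For $2\le k\le n$ let $\cW_k$ be the image of
\[ S_2\otimes\dots\otimes S_k\otimes\cO_{C_1}\longrightarrow
\pi_*\big(L_2^{h_2}\otimes\dots\otimes L_k^{h_k}\big). \]
It is globally generated. Since $\pi$ is birational, $\cW_k$ and $\cT_k$ have
rank one. For $k\ge3$ let $\cN_k$ be the kernel of the surjection
$S_k\otimes\cW_{k-1}\to\cW_k$. The map $\cT_k\otimes\cW_{k-1}\to\cW_k$ is
generically an isomorphism, so $\cK_k\otimes\cW_{k-1}\to\cN_k$ is generically
surjective. Hence $\cN_k$ is generically a quotient of a sum of copies of
$\cK_k$, and $H^1(\cN_k(h_1))=0$. Thus
$S_k\otimes H^0(\cW_{k-1}(h_1))\to H^0(\cW_k(h_1))$ is surjective. Starting
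from (\ref{pair}) for $\cW_2=\cT_2$, we conclude that
$S_1\otimes\dots\otimes S_n$ maps onto $H^0(\cW_n(h_1))$.

Finally, each fibre of $\pi$ is a subscheme of $P_1'$ of length at most $e_1$,
by Lemma \ref{fibres}. Applying Remark \ref{facts} (2) in the Segre embedding,
we see that it imposes independent conditions on forms of multidegree
$(e_1-1,\dots,e_1-1)$. Multiplying by a form which vanishes nowhere on the
fibre, we get the same in multidegree $(h_2,\dots,h_n)$. By Nakayama's lemma,
$\cW_n(h_1)=\pi_*\cO_C(h)$, and the proof is complete.
\end{proof}

\begin{remark}
Suppose that $e_1=\min_je_j\ge2$. Theorem \ref{unbalanced} then gives the vector
$(\max_je_j,\,e_1,\dots,e_1)$. By Example \ref{sharp}, none of its last $n-1$
coordinates can be lowered, no matter how much the others are increased.
\end{remark}

\section{Final comments}

In the introduction of \cite{Co}, Cobb asks whether the determinantal
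description of curves on which his regularity bound rests has an analogue on
more general toric varieties. He points to the lack of a simple resolution of
the diagonal as an obstacle. Since our bounds do not grow with the number of
factors, we can avoid it by using all the generators of the nef monoid at once.

\begin{theorem}\label{toric}
Let $X$ be a projective variety and let $B_1,\dots,B_n$, $n\ge2$, be globally
generated line bundles which together embed $X$ in
$\widetilde P=\prod_i\PP(H^0(X,B_i))$. Let $C\subset X$ be a curve with
$d_i=\deg B_i|_C>0$ for all $i$. Let $r_i+1$ be the rank of
$H^0(X,B_i)\to H^0(C,B_i|_C)$, and define $e_i$ and $a$ as before.

(1) The ideal sheaf $\cI_{C/X}$ is generated by the maximal minors of a map
$\bigoplus_i(B_i^{-1})^{\oplus s_i}\to\cO_X^{\oplus a}$. Its Eagon--Northcott
complex resolves $\cI_{C/X}$ outside $C$, and the $k$-th term of this complex
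is a sum of line bundles $\cO_X(-b)$ with $b\in\NN^n$ and $|b|=a+k$.

(2) Let $m$ be as in Theorem \ref{main}. If $\cO_X$ is $m$-regular, then
$\cI_{C/X}$ is $m$-regular.
\end{theorem}

\begin{proof}
The curve $C$ is nondegenerate in the product $P\subset\widetilde P$ of the
linear spans of its projections.

(1) Replacing $V_i$ by $H^0(X,B_i)$ adds a trivial summand to $M_i$. This
preserves the vanishings in Lemma \ref{bundleA}. So the proof of Proposition
\ref{presentation} gives a linear presentation of $A$ on $\widetilde P$ with
$a$ rows. Its restriction to $X$ is a presentation of $A$ on $X$, and the
zeroth Fitting ideal of $A$ on $X$ is $\cI_{C/X}$.

(2) Let $u\in\NN^n$ and $q=|u|\ge1$. By Theorem \ref{main},
$H^{q-1}(\cO_P(m-u))\to H^{q-1}(\cO_C(m-u))$ is surjective. For $q=1$, this
implies that $H^0(\cO_X(m-u))\to H^0(\cO_C(m-u))$ is surjective, because forms
on $P$ extend to $\widetilde P$. For $q=2$, it implies that
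$H^1(\cO_C(m-u))=0$, because $m-u\in\NN^n$. Since $\dim C=1$, we conclude that
$H^q(\cI_{C/X}(m-u))$ injects into $H^q(\cO_X(m-u))=0$ for every $q\ge 1$.
\end{proof}

\begin{example}
Let $X$ be a smooth projective toric variety of Picard number at least two, and
let $B_1,\dots,B_n$ generate its monoid of nef line bundles. Then Definition
\ref{defreg} is the regularity of Maclagan and Smith, and the $B_i$ embed $X$.
To see this, take an invariant affine chart $U$ with a fixed point. Let $s_i$
be the monomial section of $B_i$ which does not vanish on $U$. Since
$B_1\otimes\dots\otimes B_n$ is ample, $U$ is the locus where $s_1\cdots s_n$
does not vanish. Each coordinate of $U$ has the form $s/s_i$ with
$s\in H^0(X,B_i)$, for any $B_i$ of positive degree on the corresponding
invariant curve.

So Theorem \ref{toric} applies to every such $X$. The condition that $\cO_X$ be
$m$-regular does not involve the curve, and it holds for all $m$ in a translate
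of $\NN^n$.
\end{example}

Our last application is to additive number theory. Han, Kirfel and Nathanson
\cite{HKN} described the sumset $h_1A_1+\dots+h_nA_n$ of finite sets of
integers for all sufficiently large $h_i$. For one set $A$, with least element
$0$, greatest element $d$ and greatest common divisor $1$, Granville and Walker
\cite{GW} obtained the threshold $d-|A|+2$. For several sets we get the
following.

\begin{corollary}\label{sumsets}
Let $A_1,\dots,A_n$, $n\ge2$, be finite sets of integers with $\min A_i=0$ and
$\max A_i=d_i>0$, whose union has greatest common divisor $1$. Let $\Gamma$ and
$\Gamma'$ be the monoids generated by $\bigcup_iA_i$ and $\bigcup_i(d_i-A_i)$.
Put $e_i=d_i-|A_i|+2$ and $a=\max_{i\ne j}(e_i+e_j)$. If
$h_i\ge\min_{j\ne i}e_j$ for all $i$ and $h_i+h_j\ge a-1$ for all $i\ne j$,
then
\[ h_1A_1+\dots+h_nA_n=
\Big\{x\in\Gamma:\ \sum_ih_id_i-x\in\Gamma'\Big\}. \]
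\end{corollary}

\begin{proof}
Let $C$ be the image of the map $\PP^1\to\prod_i\PP^{|A_i|-1}$ given by the
monomials $t^x$, $x\in A_i$. It is a nondegenerate curve of multidegree
$(d_1,\dots,d_n)$, covered by two affine charts with coordinate rings
$K[t^x:x\in\Gamma]$ and $K[t^{-x}:x\in\Gamma']$. So the right hand side indexes
a monomial basis of $H^0(\cO_C(h))$, and the left hand side indexes a monomial
basis of the image of $H^0(\cO_P(h))$. By Lemma \ref{fibres}, Remark
\ref{facts} (2) and Theorem \ref{cohomology}, $H^1(\cI_C(h))=0$.
\end{proof}

We close with two points which our methods leave open.

\begin{question}
Does Theorem \ref{unbalanced} hold without the assumption that $C\to C_1$ is
birational?
\end{question}

\begin{problem}
For $n\ge3$ and unequal $e_1,\dots,e_n$, determine all $m$ such that every
nondegenerate curve of the corresponding multidegree is $m$-regular.
\end{problem}

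\end{document}
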